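# Singular positive definite kernels on two-point homogeneous spaces: a sharp Schoenberg theorem and the critical geodesic Riesz exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilyk and Grabner stated that an integrable zonal kernel, continuous off the diagonal, is positive definite if and only if its Jacobi coefficients are nonnegative. We show that this needs an additional hypothesis. Under a weak monotonicity condition we prove a stronger conclusion, an exact spectral formula for every signed measure of finite energy. We also show that the constant in this condition cannot be replaced by any unbounded function. We then solve the open problem of determining which geodesic Riesz kernels are conditionally positive definite on the projective spaces $\mathbb{FP}^d$, $d\ge2$. In the integrable range this holds exactly when $s\ge\frac12(d-1)\dim_{\mathbb R}\mathbb F-1$.

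## 1. Introduction and results

### 1.1 Setting

Let $X$ be a sphere or a projective space $\mathbb{FP}^d$, scaled to have diameter $\pi/2$. Write $\theta$ for its geodesic distance, $\sigma$ for its normalized volume, and $D$ for its real dimension. Put $\alpha=D/2-1$. For spheres put $\beta=\alpha$. For $\mathbb{FP}^d$ put $\beta=q/2-1$, where $q=\dim_{\mathbb R}\mathbb F$.

Let $H_n$ be the $n$-th eigenspace of the Laplacian and $m_n$ its dimension. Its reproducing kernel is $m_n\varphi_n(\theta(x,y))$, where
$$\varphi_n(\theta)=P_n^{(\alpha,\beta)}(\cos2\theta)/P_n^{(\alpha,\beta)}(1).$$
For a finite signed measure $\mu$, let $\mu_n=m_n\int\varphi_n(\theta(\cdot,y))\,d\mu(y)$ be its component in $H_n$. Norms are taken in $L^2(\sigma)$.

A *kernel* is a continuous function $F:(0,\pi/2]\to\mathbb R$ such that $F(\theta(x,\cdot))\in L^1(\sigma)$. We assume that either $F$ extends continuously to $0$, or $F$ is unbounded, in which case we set $F(0)=+\infty$. Define
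$$\widehat F(n)=\int (F\varphi_n)(\theta(x,y))\,d\sigma(y),\qquad E_F(\mu)=\iint F(\theta(x,y))\,d\mu(x)\,d\mu(y).$$
The numbers $\widehat F(n)$ are positive multiples of the Jacobi coefficients of $F$.

A measure $\mu$ has *finite energy* if $E_{|F|}(|\mu|)<\infty$. The kernel is *positive definite* if $E_F(\mu)\ge0$ for all such $\mu$. It is *conditionally* positive definite if this holds whenever also $\mu(X)=0$. *Strictly* means that equality forces $\mu=0$. Energy is minimized over probability measures of finite energy.

The geodesic Riesz kernels are
$$K_s(\theta)=\theta^{-s}/s\quad(s<D,\ s\ne0),\qquad K_0(\theta)=-\log\theta .$$

### 1.2 Previous results

For continuous kernels, positive definiteness is equivalent to $\widehat F(n)\ge0$ for all $n$ (Bochner [4], Schoenberg [10], Gangolli [6]).

For singular kernels, Bilyk, Matzke and Nathe [3, Theorem 4.2] showed that positivity of the coefficients makes $\sigma$ a minimizer, under additional assumptions on the singularity. They use Cesàro means and $A_1$ inequalities. The main theorem of Bilyk and Grabner [2, Theorem 1, with its variants Theorems 2 and 3] asserts the classical equivalence with no additional assumption.

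On spheres, $K_s$ is conditionally positive definite exactly for $-1\le s<D$ (Bilyk and Dai [1]). On $\mathbb{FP}^d$ with $d\ge2$ it fails to be so at $s=-1$ (Gangolli [6]) and for $s$ near $-1$ [3]. The best sufficient condition that I know of is $s\ge q(d-1)-1$, from [3, Theorem 1.3]. According to [2, §6], the critical exponent tends to infinity with $d$, but no rate is given. Its exact value is posed as an open problem in both [2] and [3].

### 1.3 New results

Let $F^*(t)=\sup_{t\le u\le\pi/2}|F(u)|$. Call $F$ *tame* if, for some constant $C$,
$$F^*\le C(1+|F|).\tag{1}$$
Every kernel that is comparable near $0$ to a monotone function is tame. No $A_1$ or power-growth condition is involved. For example, a singularity $\theta^{-D}\log^{-2}(1/\theta)$ is allowed.

**Theorem 1.** *Let $F$ be a kernel.*

*(a) If $\widehat F(n)\ge0$ for all $n\ge1$, then every signed measure $\mu$ with $E_{F^*}(|\mu|)<\infty$ satisfies*
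$$E_F(\mu)=\sum_{n\ge0}\widehat F(n)\|\mu_n\|^2.\tag{2}$$
*If $F$ is also tame, (2) therefore holds for every measure of finite energy.*

*(b) A tame kernel is (strictly) positive definite if and only if all its coefficients are nonnegative (positive). It is (strictly) conditionally positive definite if and only if this holds for $n\ge1$, and if and only if $\sigma$ is a (the unique) minimizer of $E_F$.*

*(c) For any kernel that is bounded below, tame or not, the following are equivalent:*

- *$F$ is conditionally positive definite;*
- *$\sigma$ minimizes $E_F$;*
- *$\widehat F(n)\ge0$ for $n\ge1$, and (2) holds for every measure of finite energy.*

**Theorem 2.** *Let $\omega:(0,\pi/2]\to[1,\infty)$ be nonincreasing and unbounded. On every $X$ there is a kernel $F$ with*
$$0<F\le\omega,\qquad \lim_{\theta\to0}F(\theta)=\infty,\qquad \widehat F(n)>0\quad(n\ge0),$$
*and a nonatomic probability measure $\mu$ with everywhere finite potential, such that*
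$$E_F(\mu-\sigma)=E_F(\mu)-E_F(\sigma)<0.$$

Here $F^*\le\omega$. Thus the constant in (1) cannot be replaced by a function tending to infinity, however slowly.

The definition of positive definiteness in [2] tests against measures with everywhere finite potential, and $\mu-\sigma$ is such a measure. So Theorems 1–3 of [2] are false as stated. The gap is in the proof that the potential is continuous, where finiteness at every point is taken to imply uniform integrability. Theorem 1 supplies a valid replacement, and it covers all the Riesz kernels that [2] considers on these spaces.

In the next two theorems $X=\mathbb{FP}^d$ with $d\ge2$, and
$$s_*=\alpha-\beta-1=\frac{q(d-1)}2-1.$$

**Theorem 3.** *Let $s<D$.*

*(a) If $s\ge s_*$, then $\widehat{K_s}(n)>0$ and $\widehat{K_s}(n)\asymp n^{s-D}$ for all $n\ge1$. The kernel $K_s$ is strictly conditionally positive definite, and $\sigma$ is the unique minimizer. For probability measures of finite energy,*
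$$E_{K_s}(\mu)-E_{K_s}(\sigma)\asymp\sum_{n\ge1}n^{s-D}\|\mu_n\|^2 .$$
*The implied constants depend only on $X$ and $s$.*

*(b) If $s<s_*$, then $K_s$ is not conditionally positive definite and $\sigma$ is not a minimizer. For $-1<s<s_*$ one has $\widehat{K_s}(n)\sim(-1)^{n+1}c\,n^{s_*-D}$ with $c>0$.*

| Space | Range proved in [3] | Exact range |
|---|---|---|
| $\mathbb{RP}^d$ | $d-2\le s<d$ | $(d-3)/2\le s<d$ |
| $\mathbb{CP}^d$ | $2d-3\le s<2d$ | $d-2\le s<2d$ |
| $\mathbb{HP}^d$ | $4d-5\le s<4d$ | $2d-3\le s<4d$ |
| $\mathbb{OP}^2$ | $7\le s<16$ | $3\le s<16$ |

Theorem 3 has the following consequences.

- There is a single threshold for the optimality of $\sigma$, as conjectured in [3]. The minimizer is unique even at the threshold.
- Among these spaces, $-\log\theta$ is conditionally positive definite exactly on $\mathbb{RP}^2$, $\mathbb{RP}^3$ and $\mathbb{CP}^2$. The last two cases are listed as open in [2, Table 1].
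- For $\gamma>0$, the function $\theta^\gamma$ has negative type on $\mathbb{RP}^2$ exactly when $\gamma\le1/2$. On the other spaces it never does.
- The thresholds on $\mathbb{RP}^2$ and $\mathbb{RP}^3$ are $-1/2$ and $0$. This corrects the numerical predictions in [2, 3] that they are at most $-0.59$ and $-0.125$.

The positivity in Theorem 3 is a special case of a general criterion.

**Theorem 4.** *Let $F$ be a kernel with*
$$-F'(\theta)=\int_0^\infty e^{-y\theta}w(y)\,dy\qquad(0<\theta\le\pi/2),\tag{3}$$
*where $w\ge0$ and $y^{-s_*}w(y)$ is nondecreasing. Then*
$$\widehat F(n)\ge\tfrac1{100}|F'(\pi/2)|\,b_n\qquad(n\ge1),$$
*where the positive numbers $b_n\asymp n^{s_*-D}$ are given by (8).*

For example, this covers $e^{-a\theta}\theta^{-s}$ for $a\ge0$ and $\max(1,s_*)\le s<D$, where $w(y)=y(y-a)_+^{s-1}/\Gamma(s)$.

Finally, [2, Remark 7] conjectures that on every compact metric space, conditional positive definiteness of a Riesz kernel passes to all larger exponents below the dimension. Theorem 3 proves this for projective spaces with the geodesic distance. Section 6 disproves it in general.

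## 2. Preliminaries

Write $F*\mu=\int F(\theta(\cdot,y))\,d\mu(y)$ for the potential of $\mu$. By the Funk–Hecke formula, its component in $H_n$ is $\widehat F(n)\mu_n$. For $h\in H_n$ and for probability measures $\mu$ of finite energy we have
$$E_F(h\sigma)=\widehat F(n)\|h\|^2,\qquad E_F(\mu)-E_F(\sigma)=E_F(\mu-\sigma).\tag{4}$$
The second identity holds because $F*\sigma$ is constant. We also use that $|\varphi_n|\le\varphi_n(0)=1$, and that $\mu=0$ if all $\mu_n$ vanish.

Under $\sigma$, the variable $z=\cos^2\theta$ has density $z^\beta(1-z)^\alpha/B(\alpha+1,\beta+1)$. Write $(a)_p=\Gamma(a+p)/\Gamma(a)$ and
$$\langle h\rangle_n=\frac1{(\alpha+1)_nB(\alpha+1,\beta+1)}\int_0^1h(z)\,z^{\beta+n}(1-z)^{\alpha+n}\,dz.$$
Rodrigues' formula, which is also the starting point in [3], reads
$$z^\beta(1-z)^\alpha\varphi_n=\frac{(-1)^n}{(\alpha+1)_n}\frac{d^n}{dz^n}\big[z^{\beta+n}(1-z)^{\alpha+n}\big].$$
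Suppose that $F(\theta)=g(\cos^2\theta)$ and $g^{(k)}(z)=O\big((z(1-z))^{-k}\big)$ for $0\le k\le n$. Then $n$ integrations by parts produce no boundary terms, so
$$\widehat F(n)=\langle g^{(n)}\rangle_n.\tag{5}$$
In particular, for an integer $M\ge0$, the $n$-th coefficient of $\cos^{2M}\theta$ is positive for $n\le M$ and zero for $n>M$.

## 3. Proof of Theorem 1

Denote the right side of (2) by $\mathcal E_F(\mu)$. Let $e^{t\Delta}$ be the heat semigroup, which acts on $H_n$ as multiplication by $e^{-t\lambda_n}$.

### Part (a)

Adding a constant to $F$, we may assume that $\widehat F(0)\ge0$.

*Step 1: continuous potentials.* Suppose that $\tau$ has finite energy and that $F*\tau$ is everywhere defined and continuous. Then $e^{t\Delta}(F*\tau)\to F*\tau$ uniformly. By monotone convergence,
$$E_F(\tau)=\lim_{t\downarrow0}\int e^{t\Delta}(F*\tau)\,d\tau=\lim_{t\downarrow0}\sum_ne^{-t\lambda_n}\widehat F(n)\|\tau_n\|^2=\mathcal E_F(\tau).$$
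This settles the case where $F$ is continuous at $0$. Assume from now on that $F$ is unbounded.

*Step 2: restrictions with continuous potentials.* Let $\nu=|\mu|$. Since $E_{F^*}(\nu)<\infty$, the measure $\nu$ has no atoms, and
$$u_\delta(x)=\int_{\theta(x,y)\le\delta}F^*(\theta(x,y))\,d\nu(y)$$
decreases to $0$ as $\delta\downarrow0$ for $\nu$-almost every $x$. Egorov's theorem and inner regularity give increasing compact sets $A_i$ with $\nu(X\setminus A_i)\to0$, on each of which $u_\delta\to0$ uniformly.

We claim that there is $M=M(D)$ such that, for compact $A$, $0<\delta<\pi/2$ and **every** $x\in X$,
$$\int_{y\in A,\ \theta(x,y)\le\delta}F^*(\theta(x,y))\,d\nu(y)\le M\sup_Au_\delta.\tag{6}$$
We use Ugaheri's cone argument from Euclidean potential theory (see [7, Chapter I]).

Cover $T_xX$ by $M$ closed cones, in each of which any two vectors make an angle of at most $\pi/3$. Fix a cone and consider its vectors $v$ with $|v|\le\delta$ and $\exp_xv\in A$. If there are any, let $v_0$ be a shortest one, and put $x_0=\exp_xv_0\in A$. Every such $v$ satisfies
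$$|v-v_0|^2\le|v|^2+|v_0|^2-|v||v_0|\le|v|^2.$$
On a compact symmetric space $\exp_x$ is $1$-Lipschitz, since the singular values of its differential are $1$ or of the form $|\sin a|/a$. Hence $y=\exp_xv$ satisfies $\theta(x_0,y)\le|v|=\theta(x,y)$. As $F^*$ is nonincreasing, this cone contributes at most $u_\delta(x_0)$ to the integral. This proves (6).

Now let $|\tau|\le\nu|_{A_i}$. Choose continuous cutoffs $0\le\chi_\delta\le1$ that vanish near $0$ and equal $1$ on $[\delta,\pi/2]$. By (6), $F*\tau$ is the uniform limit of the continuous functions $(\chi_\delta F)*\tau$. So Step 1 applies to $\tau$.

*Step 3: passage to the limit.* Put $\mu^i=\mu|_{A_i}$. For $l>i$,
$$\mathcal E_F(\mu^l-\mu^i)=E_F(\mu^l-\mu^i)\le E_{F^*}(\nu|_{X\setminus A_i})=:\varepsilon_i,$$
and $\varepsilon_i\to0$. Letting $l\to\infty$, Fatou's lemma gives $\mathcal E_F(\mu-\mu^i)\le\varepsilon_i$. The triangle inequality for $\mathcal E_F^{1/2}$ and dominated convergence now give
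$$\mathcal E_F(\mu)=\lim_i\mathcal E_F(\mu^i)=\lim_iE_F(\mu^i)=E_F(\mu).$$

### Part (b)

The coefficient conditions are sufficient by (a) and (4). They are necessary by (4), applied to $h\sigma$ for $h\in H_n$, and to the probability measures $(1+\varepsilon h)\sigma$ for $n\ge1$ and small $\varepsilon$.

### Part (c)

The third condition clearly implies the first, and the first implies the second by (4). So assume that $\sigma$ is a minimizer. As in (b), $\widehat F(n)\ge0$ for $n\ge1$.

Let $\mu$ be a probability measure of finite energy, and let $f=\sum_{n\le N}\mu_n$. For small $\varepsilon>0$, the measure $\sigma+\varepsilon(\mu-f\sigma)$ is a probability measure of finite energy. By (4),
$$0\le E_F(\mu-f\sigma)=E_F(\mu)-\sum_{n\le N}\widehat F(n)\|\mu_n\|^2.$$
Thus $\mathcal E_F(\mu)\le E_F(\mu)$.

For the reverse inequality, consider the heat regularization $F_t=\sum_n e^{-t\lambda_n}m_n\widehat F(n)\varphi_n$. It is bounded below by $\inf F$, and it converges to $F$ at every point of continuity. If $F$ is unbounded, then also $F_t(0)\to\infty$, because $F_t(0)\ge F_t(\theta)$ for every $\theta$. Fatou's lemma gives
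$$E_F(\mu)\le\lim_{t\downarrow0}E_{F_t}(\mu)=\mathcal E_F(\mu).$$

This proves (2) for positive measures. It extends to signed measures because both quadratic forms satisfy $Q(\mu)=2Q(\mu^+)+2Q(\mu^-)-Q(|\mu|)$. ∎

## 4. Proof of Theorem 2

We build a product, in the manner of a Riesz product, that is small on all nonzero distances of a Cantor set. Replacing $\omega$ by $\min(\omega,2\theta^{-1/2})$, we may assume that $\omega(\theta(x,\cdot))$ is integrable.

**The factors.** Let $\mathcal P$ be the cone of polynomials $P$ in $\cos^2\theta$ with $\widehat P(n)\ge0$ for all $n$. It is closed under products, by the classical theorem for continuous kernels and Schur's product theorem. So $\psi_N=\varphi_N\cos^{2N}\theta$ belongs to $\mathcal P$.

The Mehler–Heine formula [11, Theorem 8.1.1] gives
$$\psi_N\Big(\frac u{2N}\Big)\longrightarrow\Gamma(\alpha+1)(2/u)^\alpha J_\alpha(u),$$
and the limit is negative for some $u>0$. Hence there is $\eta\in(0,1]$ such that $\eta_N:=-\min\psi_N\ge\eta$ for all large $N$. Put $Q_N=1+\psi_N/\eta_N$ and $A=1+1/\eta\ge2$. For large $N$:

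- $Q_N-1\in\mathcal P$ and $0\le Q_N\le A$;
- $Q_N\to1$ uniformly on compact subsets of $(0,\pi/2]$;
- $Q_N$ has a positive zero, and by the previous property its zeros tend to $0$.

**The product.** Let $G_0=1$ and choose $r_1\in(0,1]$ with $\omega(r_1)\ge A$. Given $G_{k-1}$ and $r_k$, choose $N_k$ so large that $|Q_{N_k}-1|\le2^{-k}$ on $[r_k,\pi/2]$ and $Q_{N_k}$ has a zero $t_k\in(0,r_k/2]$. Put $G_k=G_{k-1}Q_{N_k}$. Since $G_k(t_k)=0$, we can choose $r_{k+1}\in(0,t_k/2]$ with
$$\omega(r_{k+1})\ge A^{k+1},\qquad G_k\le\tfrac16\ \text{ on }\ I_k:=[t_k-r_{k+1},\,t_k+r_{k+1}].$$

The $G_k$ converge locally uniformly on $(0,\pi/2]$ to a continuous function $G\ge0$. On $[r_{k+1},\pi/2]$ we have $G\le eG_k$, and $G_l\le eA^k$ for every $l$. Consequently $G<1/2$ on each $I_k$, and $G_l\le e\omega$ everywhere. Since $G_l-1\in\mathcal P$, dominated convergence gives $\widehat G(0)\ge1$ and $\widehat G(n)\ge0$ for all $n$.

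Next choose integers $M_k\ge k$ with $\cos^{2M_k}r_k\le2^{-k}$, and put
$$L(\theta)=1+\sum_{k\ge1}\cos^{2M_k}\theta .$$
This function is continuous on $(0,\pi/2]$ and tends to infinity at $0$. It is at most $k+2$ on $[r_{k+1},\pi/2]$, so $L\le2\omega$. All its coefficients are positive by (5).

Let $F=G+L/10$. Then $0<F\le3\omega$, $F(0+)=\infty$, all $\widehat F(n)$ are positive, and $E_F(\sigma)=\widehat F(0)>1$.

**The measure.** Let $\gamma:[0,\pi/2]\to X$ be a minimizing unit-speed geodesic. Let $\mu$ be the law of $\gamma(\sum_k\epsilon_kt_k)$, where the $\epsilon_k\in\{0,1\}$ are independent fair digits.

Since $t_{k+1}\le r_{k+1}/2\le t_k/4$, we have $\sum_{i>k}t_i\le r_{k+1}$ for all $k\ge0$. Therefore two points whose digits first differ in place $k$ are at a distance belonging to $I_k$. In particular $\mu$ has no atoms. For every $x$ in its support,
$$F*\mu(x)\le\sum_{k\ge1}2^{-k}\Big(\frac12+\frac{k+2}{10}\Big)=\frac9{10}.$$
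Off the support the potential is finite, because $F$ is bounded on each interval $[\delta,\pi/2]$.

Thus $E_F(\mu)\le9/10<E_F(\sigma)$. The kernel $F/3$ has all the required properties. ∎

## 5. Proofs of Theorems 3 and 4

Let $X=\mathbb{FP}^d$ with $d\ge2$. Then $\beta\ge-1/2$ and $\alpha>\beta$. Moreover $s_*\ge0$, except on $\mathbb{RP}^2$, where $s_*=-1/2$.

We split each coefficient into a positive term coming from the diagonal and an alternating term coming from the cut locus $\theta=\pi/2$. The two have the same order at $s=s_*$, and the main task is to compare them there for every $n$. On flat tori, the effect of the cut locus on the signs of Fourier coefficients was studied by Zhou [12].

### 5.1 The splitting

For $j\ge1$ and $y>0$ put
$$\rho_j(y)=\frac1\pi\int_0^\infty\frac{\cos yt}{\cosh^{2j}t}\,dt .$$
The classical Fourier transform of $\cosh^{-2}$ and the identity $(\cosh^{-a})''=a^2\cosh^{-a}-a(a+1)\cosh^{-a-2}$ give
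$$e^{\pi y/2}\rho_1(y)=\frac y{1-e^{-\pi y}},\qquad \rho_{j+1}(y)=\frac{y^2+4j^2}{2j(2j+1)}\,\rho_j(y).\tag{7}$$
Hence each $e^{\pi y/2}\rho_j(y)$ is positive and increasing. For $n\ge1$ define
$$U_n(y)=\sum_{j\ge n}\rho_j(y)\big\langle(z^{j-1})^{(n-1)}\big\rangle_n,$$
$$b_n=\tfrac12(\tfrac12)_{n-1}\langle z^{1/2-n}\rangle_n=\frac{(\frac12)_{n-1}\,B(\beta+\frac32,\alpha+n+1)}{2(\alpha+1)_n\,B(\alpha+1,\beta+1)}.\tag{8}$$
By Stirling's formula, $b_n$ is asymptotic to a positive multiple of $n^{-\alpha-\beta-3}=n^{s_*-D}$.

**Lemma 5.** *Let $k_y(\theta)=e^{-y\theta}/y$, where $y>0$. For $n\ge1$,*
$$\widehat{k_y}(n)=U_n(y)+(-1)^{n+1}b_n\,e^{-\pi y/2}\,V_n(y),$$
*where $|V_n(y)|\le1$, and $V_n(y)\to1$ as $n\to\infty$ for each fixed $y$.*

*Proof.* The map $z=\cos^2\theta$ takes the strip $0<\operatorname{Re}\theta<\pi/2$ conformally onto $\mathbb C\setminus\big((-\infty,0]\cup[1,\infty)\big)$. It takes the lower half of the strip to the upper half-plane.

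The function $g(z)=e^{-y\theta(z)}/y$ is holomorphic and bounded on this slit plane, and real on $(0,1)$. By Cauchy's estimates, (5) applies to it. Deforming the contour in Cauchy's formula onto the two cuts gives, for $0<z<1$ and $n\ge1$,
$$g^{(n)}(z)=\frac{n!}\pi\Big(\int_1^\infty+\int_{-\infty}^0\Big)\frac{\operatorname{Im}g(x+i0)}{(x-z)^{n+1}}\,dx.\tag{9}$$
The circles around $0$, $1$ and $\infty$ contribute nothing because $g$ is bounded.

*The right cut.* On its upper side $x=\cosh^2t$ and $\theta=-it$ with $t>0$, so $\operatorname{Im}g=\sin(yt)/y$. Expand
$$\frac{n!}{(x-z)^{n+1}}=\sum_{j\ge n}(z^j)^{(n)}x^{-j-1}.$$
Integration by parts gives
$$\frac1{\pi y}\int_1^\infty\sin(yt)\,x^{-j-1}dx=\frac{\rho_j(y)}j .$$
So this cut contributes $\sum_{j\ge n}\rho_j(y)(z^{j-1})^{(n-1)}$ to (9). The terms are positive, and applying $\langle\cdot\rangle_n$ gives $U_n(y)$.

*The left cut.* On its upper side $x=-v=-\sinh^2t$ and $\theta=\pi/2-it$. Thus
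$$\operatorname{Im}g=e^{-\pi y/2}\sqrt v\,h_y(v),\qquad h_y(v)=\frac{\sin yt}{y\sinh t}.$$
Here $|h_y|\le1$ and $h_y(0+)=1$. After the substitution $v=zu$, this cut contributes
$$(-1)^{n+1}e^{-\pi y/2}\,z^{1/2-n}\,\frac{n!}\pi\int_0^\infty h_y(zu)\frac{u^{1/2}\,du}{(1+u)^{n+1}}.$$
We have $\frac{n!}\pi B(\frac32,n-\frac12)=\frac12(\frac12)_{n-1}$. Applying $\langle\cdot\rangle_n$ therefore gives the stated term, with
$$V_n(y)=\mathbb E\,h_y(Z_nW_n).$$
Here $Z_n$ has the $\mathrm{Beta}(\beta+\frac32,\alpha+n+1)$ distribution, and $W_n$ is independent of it, with density proportional to $u^{1/2}(1+u)^{-n-1}$.

For $n\ge2$ we have $\mathbb E(Z_nW_n)\le\mathbb EW_n=3/(2n-3)$. So $Z_nW_n\to0$ in probability, and $V_n(y)\to1$. ∎

Now let $F$ be any kernel of the form (3) with $w\ge0$. Then
$$F(\theta)-F(\pi/2)=\int_0^\infty\big(k_y(\theta)-k_y(\pi/2)\big)w(y)\,dy.$$
The integrand is nonnegative and $F$ is integrable, so Fubini's theorem applies. For $n\ge1$ we obtain
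$$\widehat F(n)=\int_0^\infty U_nw\,dy+(-1)^{n+1}b_n\int_0^\infty V_n\,e^{-\pi y/2}w\,dy.\tag{10}$$
The last integral has absolute value at most $|F'(\pi/2)|$. By dominated convergence it tends to $|F'(\pi/2)|$ as $n\to\infty$.

For $F=K_s$ with $-1<s<D$, the weight is $w_s(y)=y^s/\Gamma(s+1)$, and $|F'(\pi/2)|=(2/\pi)^{s+1}$.

### 5.2 The diagonal term

Let $-1<s<D$ and $p=s/2$. We use the representation of the powers of $1/\cosh$ as mixtures of Gaussians (see Pitman and Yor [8]). Let $\xi_1,\xi_2,\dots$ be independent Gamma variables of shape $2j$ and scale $1$, and put
$$S_j=\frac4{\pi^2}\sum_{k\ge1}\frac{\xi_k}{(2k-1)^2}.$$
Then $\mathbb ES_j=j$. The product formula for $\cosh$ gives $\mathbb Ee^{-t^2S_j}=\cosh^{-2j}t$. Hence
$$\rho_j(y)=\mathbb E\,\frac{e^{-y^2/(4S_j)}}{2\sqrt{\pi S_j}},\qquad \int_0^\infty\rho_jw_s\,dy=\frac{\mathbb ES_j^p}{2\Gamma(1+p)},\tag{11}$$
where the second identity uses the duplication formula for $\Gamma$.

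Define $\ell_j=\mathbb ES_j^p/(j)_p$ and
$$a_n=\tfrac12\Big\langle\big((1-z)^{-1-p}\big)^{(n-1)}\Big\rangle_n=\frac{(1+p)_{n-1}\,B(\beta+n+1,\alpha+1-p)}{2(\alpha+1)_n\,B(\alpha+1,\beta+1)}.$$
By Stirling's formula, $a_n\asymp n^{s-D}$. Comparing (11) term by term with the expansion
$$(1-z)^{-1-p}=\sum_{j\ge1}\frac{(j)_p}{\Gamma(1+p)}z^{j-1},$$
we find
$$a_n\inf_j\ell_j\le\int_0^\infty U_nw_s\,dy\le a_n\sup_j\ell_j.\tag{12}$$

We have $S_j\ge(4/\pi^2)\xi_1$, and $2S_j$ is a convex combination of the $\xi_k$. Together with Jensen's inequality, these two facts give
$$j^p\le\mathbb ES_j^p\le(2/\pi)^s(2j)_p\qquad(p\le0),\tag{13}$$
$$(2/\pi)^s(2j)_p\le\mathbb ES_j^p\le\big(2^{-p-1}(2j)_{p+1}\big)^{p/(p+1)}\qquad(p\ge0).\tag{14}$$
All four bounds are comparable to $j^p$. So $\ell_j\asymp1$, and (12) yields
$$\int_0^\infty U_nw_s\,dy\asymp n^{s-D}.\tag{15}$$

### 5.3 The inequality at the critical exponent

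**Lemma 6.** *For every $n\ge1$,*
$$\int_0^\infty U_nw_{s_*}\,dy\ge1.01\,(2/\pi)^{s_*+1}\,b_n.$$

*Proof.* Take $p=s_*/2=(\alpha-\beta-1)/2$ and put $R_n=a_n/b_n$. Then
$$\frac{R_{n+1}}{R_n}=\frac{(n+p)(n+\beta+1)(n+\alpha+\beta+\frac52)}{(n+\alpha+\beta+2-p)(n+\alpha+1)(n-\frac12)}=\frac{(x-u)(x-v)(x+u+v)}{(x+u)(x+v)(x-u-v)},$$
where
$$x=n+\frac{\alpha+\beta+2}2,\qquad u=\beta+\frac32,\qquad v=\frac{\alpha-\beta}2.$$
The denominator is positive, and the numerator exceeds it by $2uv(u+v)>0$. Thus $R_n\ge R_1$. By (12), it suffices to show that
$$R_1\inf_j\ell_j\ge1.01\,(2/\pi)^{s_*+1}.\tag{16}$$
With $c=\beta+2\ge3/2$ we have
$$R_1=\frac{B(c,c+p)}{B(c-\frac12,c+1+2p)}.$$

*Case 1: $p\ge0$.* Let $Z$ have the $\mathrm{Beta}(c,c+p)$ distribution. Then
$$R_1^{-1}=\mathbb E\big[Z^{-1/2}(1-Z)^{1+p}\big]\le\mathbb E\big[Z^{-1/2}(1-Z)\big].$$
By the Cauchy–Schwarz inequality,
$$R_1^{-2}\le\mathbb E\frac{1-Z}Z\cdot\mathbb E(1-Z)=\frac{(c+p)^2}{(c-1)(2c+p)}\le\frac c{2(c-1)}\Big(1+\frac pc\Big)^2\le\frac32\Big(1+\frac{2p}3\Big)^2 .$$
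On the other hand, (14) gives
$$(\pi/2)^{s_*}\ell_j\ge\frac{(2j)_p}{(j)_p}=\prod_{i=j}^{2j-1}\Big(1+\frac pi\Big)\ge1+p\log2\ge1+\frac{2p}3 .$$
Multiplying the two estimates,
$$R_1\ell_j\ge\sqrt{2/3}\,(2/\pi)^{s_*}=\frac\pi{\sqrt6}\,(2/\pi)^{s_*+1}.$$
Since $\pi/\sqrt6>1.28$, (16) follows.

*Case 2: $X=\mathbb{RP}^2$.* Here $p=-1/4$ and $c=3/2$. By (13), $\ell_j\ge j^p/(j)_p$. The ratio of consecutive terms of the latter sequence is $(1+1/j)^p/(1+p/j)$, which is at least $1$ by Bernoulli's inequality. So $\ell_j\ge1/\Gamma(3/4)$ for all $j$.

Using $\sqrt\pi>1.772$, $\Gamma(5/4)>0.906$ and $\Gamma(3/4)<1.226$, we get
$$R_1\ell_j\ge\frac{B(\frac32,\frac54)}{B(1,2)\,\Gamma(\frac34)}=\frac{16\sqrt\pi\,\Gamma(5/4)}{21\,\Gamma(3/4)^2}>0.81>1.01\sqrt{2/\pi}.$$
This is (16). ∎

### 5.4 Proof of Theorem 4

Consider the probability measure
$$dm=(\pi/2)^{s_*+1}e^{-\pi y/2}w_{s_*}(y)\,dy$$
on $(0,\infty)$. The function $f=e^{\pi y/2}U_n$ is nonnegative and nondecreasing by (7). The function $\phi=w/w_{s_*}$ is nonnegative and nondecreasing by hypothesis. Lemma 6 says that $\int f\,dm\ge1.01\,b_n$.

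Chebyshev's integral inequality $\int f\phi\,dm\ge\int f\,dm\int\phi\,dm$ therefore gives
$$\int_0^\infty U_nw\,dy\ge1.01\,b_n\int_0^\infty e^{-\pi y/2}w\,dy=1.01\,b_n\,|F'(\pi/2)|.$$
The second term of (10) has absolute value at most $b_n|F'(\pi/2)|$. The theorem follows. ∎

### 5.5 Proof of Theorem 3

For $-1<s<D$, equations (10) and (15) give
$$\widehat{K_s}(n)=T_n+(-1)^{n+1}\big((2/\pi)^{s+1}+o(1)\big)b_n,\qquad 0<T_n\asymp n^{s-D}.\tag{17}$$
Recall that $b_n$ is asymptotic to a positive multiple of $n^{s_*-D}$.

(a) Let $s\ge s_*$. Then $y^{-s_*}w_s(y)$ is nondecreasing, so Theorem 4 gives
$$\widehat{K_s}(n)\ge\tfrac1{100}(2/\pi)^{s+1}b_n>0\qquad(n\ge1).$$
If $s=s_*$, this bound and (17) show that $\widehat{K_s}(n)\asymp n^{s-D}$. If $s>s_*$, then $b_n=o(T_n)$, and the same estimate follows from (17) and the positivity of each coefficient.

The kernel $K_s$ is monotone, hence tame. The remaining assertions follow from Theorem 1.

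(b) Let $-1<s<s_*$. Then $T_n=o(b_n)$, and (17) gives the stated asymptotics. In particular, all sufficiently large even coefficients are negative. By Theorem 1(b), $K_s$ is not conditionally positive definite and $\sigma$ is not a minimizer.

Finally let $s\le-1$. By a theorem of Schoenberg [9], if $-\theta^a$ is conditionally positive definite for some $a>0$, then so is $-\theta^{a'}$ for $0<a'<a$. So conditional positive definiteness of $K_s$ would imply that of $K_{-3/4}$. This has just been excluded, since $-3/4<s_*$. By Theorem 1(b), $\sigma$ is not a minimizer either. ∎

## 6. General metric spaces

The following disproves the conjecture in [2, Remark 7]. It rests on the example of FitzGerald and Horn [5] for fractional Hadamard powers.

**Proposition 7.** *Let $0<s_0<s$ with $s/s_0\notin\mathbb N$. There is a compact metric space $(Y,\varrho)$ of Hausdorff dimension greater than $s$ on which $\varrho^{-s_0}$ is positive definite but $\varrho^{-s}$ is not conditionally positive definite.*

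*Proof.* Put $t=s/s_0$. Choose integers $k_1<k_2$ with $\binom t{k_1}<0$ and $\binom t{k_2}<0$, and let $M=k_2+1$. Since Vandermonde matrices are invertible, there are $v^1,v^2\in\mathbb R^M$ with
$$\sum_{i=1}^Mv^a_i\,i^k=\delta_{k,k_a}\qquad(0\le k\le k_2).$$
Let $x_i=\varepsilon i$. By the binomial series, the Gram matrix of $\varepsilon^{-k_1}v^1$ and $\varepsilon^{-k_2}v^2$ for the form $\big((1+x_ix_l)^t\big)_{i,l}$ tends to $\operatorname{diag}\big(\binom t{k_1},\binom t{k_2}\big)$ as $\varepsilon\to0$. So for small $\varepsilon$ this form is negative definite on a plane.

The matrix
$$A_{il}=\frac{1+x_ix_l}{\sqrt{(1+x_i^2)(1+x_l^2)}}$$
is positive semidefinite and has unit diagonal. For small $\varepsilon$ its entries lie in $[2^{-s_0},1]$. The entrywise power $(A_{il}^t)$ is congruent to the form above, so it is also negative definite on a plane. Hence there is $c\in\mathbb R^M$ with $\sum_ic_i=0$ and $\sum_{i,l}c_ic_lA_{il}^t<0$.

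Let $Y$ consist of $M$ disjoint copies of $\{1,\dots,N\}^{\mathbb N}$. Within one copy, put $\varrho=2^{-k}$, where $k$ is the length of the longest common prefix. Between copies $i\ne l$, put $\varrho=A_{il}^{-1/s_0}\in[1,2]$. This is a compact metric space of Hausdorff dimension $\log_2N$.

For $r>0$ and points in copies $i$ and $l$,
$$\varrho^{-r}=A_{il}^{r/s_0}+\sum_{k\ge1}\big(2^{kr}-2^{(k-1)r}\big)\mathbf 1\{\varrho\le2^{-k}\}.$$
Each indicator is that of an equivalence relation with finitely many classes, so it is positive definite. For $r=s_0$ all terms are thus nonnegative and positive definite. By dominated convergence, $\varrho^{-s_0}$ is positive definite.

Now place $c_i$ times the uniform product measure on the $i$-th copy. The resulting measure has total mass zero. For $N>2^s$ it has finite energy for $\varrho^{-s}$, equal to
$$\sum_{i,l}c_ic_lA_{il}^t+\Big(\sum_ic_i^2\Big)\sum_{k\ge1}\frac{2^{ks}-2^{(k-1)s}}{N^k}.$$
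This is negative when $N$ is large. ∎
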